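\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Exact falloff of branched flow in a weak correlated random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane wave crossing a weak correlated random potential is focused into
branches, whose number first grows and then decays. Existing theories of the
decay are approximate. We derive the exact asymptotic number of branches,
including its prefactor and with no fitted parameter, for all scaled distances
$t$ and resolutions $b$ with $1\ll\ln b^{-1}\ll t$. At the longest distances it
is proportional to $b^{-1}(\ln b)^2\,t^{-3/2}e^{-\kappa t}$, where $\kappa$ is
fixed by the spectrum of the quartic oscillator. Branches limited by
diffraction obey a different law, which we also derive.
\end{abstract}
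\maketitle

Flow through a smooth, weakly disordered medium collects into narrow branches
long before its direction is randomized. The effect was imaged in a
two-dimensional electron gas~\cite{topinka}, and it also arises for ocean sound,
microwaves, tsunamis, and light~\cite{others}. In each setting one would like to
know how many bright branches remain at a given distance from the source.

Kulkarny and White~\cite{white} reduced the formation of random caustics to
stochastic equations along a ray. Kaplan~\cite{kaplan} identified branches with
fold caustics that have been stretched unusually little, and took the stretching
to be log-normal, with two numerical parameters $\alpha$ and $\beta$. He found,
to logarithmic accuracy, that the number of branches visible at resolution $b$
falls off as $b^{-1/2-\alpha/\beta}\exp(-\alpha^2t/\beta t_0)$, where $t_0$ is
the focusing scale. Metzger, Fleischmann, and Geisel~\cite{mfg} developed this
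picture into an approximate formula for all distances and a wide class of
potentials. Later work has treated extreme waves, the approach to uniform
intensity, and the scintillation index~\cite{later}. Deviations of the
stretching from log-normality are well studied~\cite{gle}, but we know of no
asymptotically exact count of the branches.

Here we obtain such a count, Eq.~(\ref{main}) below. It requires more than the
exact distribution of the stretching, because the brightness of a fold depends
on the \emph{largest} stretching in its history as well as on the final one.
This memory changes the dependence on both distance and resolution. It also
means that diffraction is not equivalent to smoothing on an effective length.

We work in the standard weak-potential limit~\cite{white}, in which the
longitudinal coordinate $t$ acts as a time and the force is white in $t$:
\begin{equation}
dy=p\,dt,\qquad dp=-\partial_yW(dt,y),\qquad
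\overline{W(t,y)W(t',y')}=\min(t,t')\,\mathcal C(y-y').
\label{model}
\end{equation}
The field $W$ is Gaussian with zero mean, and $\mathcal C$ is the correlation
function of the potential integrated along the flow. It may be any nonzero
smooth covariance that vanishes at infinity. We measure $y$ in correlation
lengths, choose the unit of $t$ so that $\mathcal C^{(4)}(0)=1$, and put
$\sigma^2=-\mathcal C^{(6)}(0)$. For the correlation $v_0^2e^{-r^2}$ of
Ref.~\cite{kaplan}, this unit is $(12\sqrt\pi)^{-1/3}t_0$ with
$t_0=v_0^{-2/3}$. Rays start from $y=y_0$, $p=0$ with unit intensity. Below,
$c$ and $C$ are positive constants that may change from line to line, and
statements about densities hold almost everywhere.

Let $J=\partial y/\partial y_0$ and $K=\partial p/\partial y_0$, and let $J'$,
$K'$ be their $y_0$ derivatives. At a fold $J=0$, and locally
$y-y^*=\frac12J'(\delta y_0)^2$. This parabola puts a mean intensity
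$(8/b|J'|)^{1/2}$ within a distance $b$ of the caustic. Following
Ref.~\cite{kaplan}, we call the fold a visible branch if its intensity exceeds a
cutoff $I_c$, that is, if
\begin{equation}
|J'|<a\equiv\frac{8}{bI_c^2},\qquad U\equiv\ln a .
\label{visible}
\end{equation}
Our object is the mean number $N(t,a)$ of visible branches per unit width. By
the ergodic theorem it is also the number per unit width in almost every
infinitely wide sample.

We first reduce $N$ to a property of a single ray. Differentiating
Eq.~(\ref{model}) twice gives
\begin{equation}
dJ=K\,dt,\quad dK=J\,dB_2,\qquad
dJ'=K'dt,\quad dK'=J'dB_2+\sigma J^2dB_3 ,
\end{equation}
where $dB_2=-\partial_y^2W(dt,y)$ and $\sigma\,dB_3=-\partial_y^3W(dt,y)$. Since
$\mathcal C^{(5)}(0)=0$, $B_2$ and $B_3$ are independent standard Brownian
motions. As in the theory of curvature of material lines~\cite{curv}, we use the
Wronskian, which satisfies $d(JK'-KJ')=\sigma J^3dB_3$. Given $B_2$, the value
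of $J'$ at a fold is therefore a centered Gaussian variable with variance
\begin{equation}
\Sigma^2=\sigma^2K^{-2}\int_0^tJ^6\,dt' .
\label{sigma}
\end{equation}
Let $T_0<T_1<\cdots$ be the zeros of $J$, and put $X_n=\ln|K(T_n)|$ and
$\Sigma_n=\Sigma(T_n)$. Because $K\ne0$ at these zeros, $T_n$ is differentiable
in $y_0$, with derivative $-J'/K$. Changing variables from $y_0$ to $T_n$ counts
the folds with weight $|J'/K|$. Averaging over $B_3$, we obtain the exact
formula
\begin{equation}
N=a\sum_{n\ge0}\overline{\delta(t-T_n)\,e^{-X_n}\,\Phi(\ln\Sigma_n-U)},\qquad
\Phi(u)=\sqrt{\tfrac2\pi}\;e^{u}\left[1-\exp\left(-\tfrac12e^{-2u}\right)\right].
\label{count}
\end{equation}
We shall use $\int\Phi\,du=1$ and $|d\Phi/du|\le\Phi\le Ce^{-|u|}$.

The stretching process starts afresh at every caustic, up to a scale factor.
With $T_{-1}=X_{-1}=0$, define the $i$th \emph{step} by
\begin{equation}
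\tau_i=T_i-T_{i-1},\qquad \xi_i=X_i-X_{i-1},\qquad
\eta_i=e^{-6X_i}\int_{T_{i-1}}^{T_i}J^6dt .
\end{equation}
By linearity and the strong Markov property these triples are independent, and
they are identically distributed for $i\ge1$. During a step the ratio $z=K/J$
obeys $dz=-z^2dt+dB_2$ and runs from $+\infty$ to $-\infty$. In step $0$ it
starts from $z=0$ instead.

The law of $(\tau,\xi)$ follows from the quartic oscillator equation
\begin{equation}
\frac{d^2\psi}{dz^2}=(z^4-2kz+2\lambda)\psi,\qquad
\psi\simeq|z|^{k-1}e^{-z^3/3}\times
\begin{cases}1,&z\to+\infty,\\ \Delta(\lambda,k),&z\to-\infty ,\end{cases}
\label{osc}
\end{equation}
which is a form of the equation for generalized Lyapunov exponents~\cite{gle}.
The first condition defines $\psi$ and the second defines $\Delta$. Both are
entire in $\lambda$ and $k$, of order at most $3/4$ in $\lambda$, and the
asymptotic expansions may be differentiated~\cite{sibuya}. The Wronskian of
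$\psi(z;k)$ and $\psi(-z;-k)$ equals $2\Delta$, so $\Delta$ is even in $k$.

Take real $\lambda,k$ for which $-\partial_z^2+z^4-2kz+2\lambda$ is a strictly
positive operator. Then $f=e^{z^3/3}\psi$ and $\Delta$ are positive, and
$\partial_z\ln f$ is bounded. By It\^o's formula,
$e^{-\lambda t}|J|^{k-1}f(z)$ is an exponential martingale with this bounded
integrand. The corresponding Girsanov transformation adds a bounded drift to
$z$, which still reaches $-\infty$ in finite time. The martingale may therefore
be stopped at the caustic, with the result
\begin{equation}
\overline{e^{-\lambda\tau_1+(k-1)\xi_1}}=\frac1{\Delta(\lambda,k)},\qquad
\overline{e^{-\lambda\tau_0+(k-1)\xi_0}}=\frac{\psi(0;\lambda,k)}{\Delta(\lambda,k)} .
\label{transform}
\end{equation}
In the same way, the duration and the change of $\ln|J|$ in a passage from $z_1$
down to $z_2$ have the transform $f(z_1)/f(z_2)$. These formulas extend
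analytically to arbitrary imaginary parts of $\lambda$ and $k$.

At $\lambda=k=0$ the solution is $\psi=(2z/3\pi)^{1/2}\mathrm K_{1/6}(z^3/3)$
for $z>0$. Hadamard factorization then gives the spectral determinants studied
by Voros~\cite{voros},
\begin{equation}
\Delta(\lambda,0)=2\prod_{n\ge0}\Big(1+\frac{2\lambda}{E_n}\Big),\qquad
\psi(0;\lambda,0)=\frac{\Gamma(1/6)}{6^{1/3}\sqrt\pi}
\prod_{n\ \mathrm{odd}}\Big(1+\frac{2\lambda}{E_n}\Big),
\end{equation}
where $E_0<E_1<\cdots$ are the levels of $-\partial_z^2+z^4$. Define
$\kappa\in(0,E_0/2)$ and three further constants by
\begin{equation}
\prod_{n\ge0}\Big(1-\frac{2\kappa}{E_n}\Big)=\frac12,\qquad
m=\sum_{n\ge0}\frac2{E_n-2\kappa},\qquad
\psi_*=\psi(0;-\kappa,0),\qquad \rho_\infty=\frac{\psi_*}m .
\label{kappa}
\end{equation}
The levels are $1.060362,\,3.799673,\,7.455698,\ldots$, with
$\sum E_n^{-1}=3\sum_{\rm odd}E_n^{-1}=2.28991$ and
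$\sum E_n^{-2}=0.99632$~\cite{voros}. Expanding the logarithms of the products
gives $\kappa=0.14095$, $m=5.327$, and $\rho_\infty=0.261$.

We now give step $i$ the weight $e^{\kappa\tau_i-\xi_i}$, divided by $\psi_*$ if
$i=0$. This defines a new probability, with averages $\langle\cdot\rangle$,
under which the steps remain independent. Equation~(\ref{count}) becomes
\begin{equation}
N=\psi_*\,a\,e^{-\kappa t}F(t,U),\qquad
F(t,U)=\sum_{n\ge0}\big\langle\delta(t-T_n)\,\Phi(\ln\Sigma_n-U)\big\rangle .
\label{tilt}
\end{equation}
Put $\phi(\mu,k)=\langle e^{-\mu\tau_1+k\xi_1}\rangle=1/\Delta(\mu-\kappa,k)$,
and let $\phi_0$ be the same transform for step $0$. Since $\phi$ is even in
$k$, the walk $X_n$ now has symmetric increments. For small $k$ define
$\ell(k)$, with $\ell(0)=0$, and its Legendre transform $S(v)$ by
\begin{equation}
\Delta(\ell(k)-\kappa,k)=1,\qquad \ell(k)=\tfrac12s^2k^2+O(k^4),\qquad
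S(v)=\frac{v^2}{2s^2}+O(v^4).
\label{ell}
\end{equation}
Here $s^2=\langle\xi_1^2\rangle/\langle\tau_1\rangle
=-\partial_k^2\Delta(-\kappa,0)/m$, which is about $0.27$~\cite{snote}.

We need two regularity properties of the steps. First, for small $|\re\mu|$ and
$|\re k|$, both $\phi$ and $\phi_0$ decay faster than any power of
$\Omega=|\im\mu|+|\im k|$. To see this, note that the transform of a passage is
bounded by its value at the real parts of the parameters. Hence
$|\psi(z_1)|\le C|\psi(z_2)|$ for $0\ge z_1\ge z_2\ge-2$, uniformly in $\Omega$.
Multiply Eq.~(\ref{osc}) by $\chi^2\bar\psi$, where $\chi$ is a smooth cutoff
supported in an interval $\mathcal I\subset[-2,0]$, and integrate by parts. The
real part gives $\int\chi^2|\partial_z\psi|^2\le C\int_{\mathcal I}|\psi|^2$,
and the imaginary part then gives
\[
\Big|\int\chi^2\,\im(\lambda-kz)\,|\psi|^2\Big|\le C\int_{\mathcal I}|\psi|^2 .
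\]
On one of the outer thirds of any fixed interval, the linear function
$\im(\lambda-kz)$ exceeds $c\Omega$ in modulus. The passage through that third
thus has a transform of order $\Omega^{-1/2}$. Transforms of successive passages
multiply, and we may use as many disjoint intervals as we like. This proves the
decay, separately for the parts of a step before and after $z$ first reaches
$-1$. By Fourier inversion, the duration and logarithmic gain of each part have
a bounded, exponentially decaying joint density.

Second, for some $\epsilon>0$ and every $i$,
\begin{equation}
\big\langle(\eta_i^{\epsilon}+\eta_i^{-1})\,\delta(t-\tau_i)\,\delta(x-\xi_i)
\big\rangle\le Ce^{-c(t+|x|)} .
\label{marks}
\end{equation}
Indeed, in terms of the same two independent parts,
$\eta=\eta^{(1)}e^{-6\xi^{(2)}}+\eta^{(2)}\ge\eta^{(2)}$. In each resulting term
one part carries the power of $\eta$ and the other supplies the density. By
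H\"older's inequality it suffices to show that, under the original probability,
both $\eta^{(1)}$ and $\eta^{(2)}$ have some positive moment and $\eta^{(2)}$
has all negative moments. For either part, started at unit amplitude,
$\eta\le\tau e^{-6\xi}\sup J^6$. Here $\tau$ and $\xi$ have exponential moments,
and $\overline{\sup_{t'\le t}J^2}\le Ce^{Ct}$, so $\eta$ has a positive moment.
For the negative moments, normalize $|K|=1$ when $z$ first reaches a large
negative value $-Z$. As long as $\frac12\le|K|\le2$, $|J|$ decreases from $1/Z$,
it reaches zero within a time $2/Z$, and $K$ has quadratic variation at most
$2/Z^3$. Thus $\eta^{(2)}\ge cZ^{-7}$ except with probability $Ce^{-cZ^3}$.

We can now display the memory in Eq.~(\ref{sigma}). Let $X_j$ be the largest of
$X_0,\ldots,X_n$, and call $d_i=X_j-X_i$ the \emph{depth}. With $M=d_0$ and
$D=d_n$,
\begin{equation}
\ln\Sigma_n=V+\zeta,\qquad V=2X_0+2M+D,\qquad
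e^{2\zeta}=\sigma^2\sum_{i=0}^n\omega_i,\qquad \omega_i=\eta_ie^{-6d_i}.
\label{split}
\end{equation}
A criterion based on the final stretching alone would have $2X_n$ in place of
$V=2X_n+3D$. We first find the density $F_0(t,u)$ of $(T_n,V)$, summed over $n$.
Afterwards we show that $\zeta$ drops out.

Let $w(dt,dx)$ be the measure of the duration and final height of all walks with
steps $(\tau_i,\xi_i)$, $i\ge1$, that start at zero and stay positive. It
includes a unit atom for the empty walk. Read outward from the maximum, the
depths on the two sides form two independent copies of $w$. Writing
$\hat h(\mu,\theta)=\int e^{-\mu t+\theta u}h$, we have
\begin{equation}
\hat F_0(\mu,\theta)=\phi_0(\mu,2\theta)\,\hat w(\mu,2\theta)\,\hat w(\mu,\theta),
\qquad
\ln\hat w(\mu,k)=-\frac1{2\pi i}\int_{\re q=\delta'}\frac{\ln[1-\phi(\mu,q)]}{q-k}\,dq .
\label{wh}
\end{equation}
The second formula is the Spitzer--Baxter identity~\cite{feller}, written as a
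Cauchy integral. It holds for small $\delta'>0$, $\re k<\delta'$, and
$\re\mu>\ell(\delta')$.

On the imaginary axis $1-\phi(0,k)$ vanishes only at $k=0$, where it has a
double zero. By Rouch\'e's theorem we can choose small $\delta,\epsilon_1>0$ so
that, for $|\mu|\le\epsilon_1$, the only zeros of $1-\phi$ in
$|\re k|\le3\delta$ are $\pm r$, with $\ell(r)=\mu$ and $|r|<\delta/2$. We take
$\re r>0$ for $\mu\notin(-\infty,0]$. The function
$Q=(1-\phi)(1-k^2)/(r^2-k^2)$ is analytic, even in $k$, and free of zeros in
this strip, and $Q=1+O(k^{-2})$ at infinity. It therefore has a logarithm that
vanishes at both ends of the strip. Integrating the rational factor in
Eq.~(\ref{wh}) by residues, we find
\begin{equation}
\hat w(\mu,k)=\frac{A(\mu,k)}{r-k},\qquad
A=(1-k)\exp\Big[-\frac1{2\pi i}\int_{\re q=3\delta}\frac{\ln Q(\mu,q)}{q-k}\,dq\Big].
\end{equation}
The function $A$ is analytic and $O(1+|k|)$ for $|\mu|\le\epsilon_1$ and
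$|\re k|\le2\delta$. By symmetry $\hat w(\mu,0)^2=1/[1-\phi(\mu,0)]\simeq1/(m\mu)$,
so $A(0,0)^2=2/(ms^2)$. For $|\im\mu|\ge\epsilon_1/2$ we have instead
$|\phi|\le1-c$, provided that $|\re\mu|\le\epsilon_2$ and that $\epsilon_2$ and
$\delta'$ are small. There Eq.~(\ref{wh}) itself gives a bounded continuation of
$\hat w$ on $\re k=0$.

We invert $\hat F_0$ along $\re\theta=0$ and $\re\mu=\epsilon_2$; the factor
$\phi_0$ makes all integrals converge absolutely. Move the parts of the $\mu$
contour with $|\im\mu|\ge\epsilon_1/2$ to $\re\mu=-\epsilon_2$, where they
contribute $O(e^{-\epsilon_2t})$. On the remaining arc, which passes to the
right of the origin, substitute $\mu=\ell(r)$ and move $\theta$ to
$\re\theta=\delta$. The poles at $\theta=r/2$ and $\theta=r$ give
\begin{equation}
F_0(t,u)=\frac1{2\pi i}\int e^{t\ell(r)}
\left[c_1(r)e^{-ru/2}-c_2(r)e^{-ru}+c_3(r,u)\right]dr+O(e^{-\epsilon_2t}).
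\label{poles}
\end{equation}
Here $c_1$ and $c_2$ are the values of
$r^{-1}\ell'(r)\phi_0(\mu,2\theta)A(\mu,2\theta)A(\mu,\theta)$ at the two poles.
They are analytic, and $c_1(0)=c_2(0)=2/m$. The term $c_3$ comes from the
shifted contour. It is analytic in $r$, is $O(e^{-\delta u})$, and vanishes at
$r=0$ because it contains $\ell'(r)$.

For bounded analytic $\gamma(r)$, $t\ge1$, and $0\le x\le c_0t$ with $c_0$
small, the saddle point method gives, uniformly,
\begin{equation}
\frac1{2\pi i}\int e^{t\ell(r)-rx}\gamma(r)\,dr
=g(t,x)\left[\gamma(r_*)+O(r_*^2+t^{-1})\sup|\gamma|\right],\qquad
g(t,x)=\frac{e^{-tS(x/t)}}{\sqrt{2\pi s^2t}},
\label{saddle}
\end{equation}
where $\ell'(r_*)=x/t$. The path runs vertically through $r_*$ and reaches its
end points along $\re\ell=-\epsilon_2$, $\re r\ge0$. Hence, for $0\le u\le c_0t$,
\begin{equation}
F_0(t,u)=G(t,u)+O\Big(\frac{1+u}t\Big)g(t,u/2),\qquad
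G(t,u)=\frac2m\left[g(t,u/2)-g(t,u)\right].
\label{F0}
\end{equation}
From now on we take the limit $U\to\infty$, $U/t\to0$, with no other relation
between $U$ and $t$. Since $G(t,U)$ is of order $g(t,U/2)\min(1,U^2/t)$, the
relative error in Eq.~(\ref{F0}) is $O(1/U+U/t)$ and tends to zero.

We also need bounds valid for all $t\ge0$, real $u$, $x\ge0$, and small $k\ge0$:
\begin{align}
F_0(t,u)&\le C(1+t)^{-1/2}\min\Big(1,\frac{1+u^2}{1+t}\Big)\,e^{t\ell(k)-ku/2},
\label{bound0}\\
w([t,t+1]\times[x,x+1])&\le C(1+x)(1+t)^{-3/2}\,e^{t\ell(k)-kx}.
\label{boundw}
\end{align}
In the range of Eq.~(\ref{F0}), the first bound is immediate. For $u<0$, move
$\theta$ to $\re\theta=-\delta$ instead, so that only a term like $c_3$ remains.
For $u>c_0t$, or for $t\le1$ and $u\ge0$, invert along $\re\theta=\theta_0$ and
$\re\mu=c_0\theta_0/2>\ell(2\theta_0)$, with $\theta_0$ small. This gives
$F_0\le Ce^{\theta_0(c_0t/2-u)}$, which suffices. For Eq.~(\ref{boundw}), apply
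the same argument to $w$ convolved with a smooth bump. There is then a single
pole, whose amplitude is proportional to $\ell'(r)$, and Eq.~(\ref{saddle})
supplies the factor $(1+x)/t$.

Call a function \emph{short} if $|h(t,v)|\le C(1+t)^{-3/2}e^{-c|v|}$ on $t\ge0$.
Convolutions of short functions are short. For any fixed short $h$,
\begin{equation}
(h*F_0)(t,U)=\Big[\int h+o(1)\Big]G(t,U).
\label{conv}
\end{equation}
To prove this, choose $k$ by $\ell'(k)=U/2t$, so that $k\to0$. For $t'\le t/2$,
the ratio $F_0(t-t',U-v)/G(t,U)$ is at most $C(1+v^2)e^{k|v|/2}$ by
Eq.~(\ref{bound0}). It tends to one at fixed $t'$ and $v$, so dominated
convergence applies. For $t'>t/2$, use $|h|\le Ct^{-3/2}e^{-c|v|}$ and integrate
Eq.~(\ref{bound0}) over time. This part is at most
\begin{equation}
CU\,t^{-3/2}e^{t\ell(k)-kU/2}=o(G).
\label{small}
\end{equation}
By Eq.~(\ref{boundw}), the bound (\ref{small}) also holds for a short function
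convolved with only one of the two factors $w$ in $F_0$.

It remains to restore $\zeta$, which is determined mainly by steps near the
maximum. Single out finitely many steps on one side of the maximum, and cut that
side at its shallowest point beyond the outermost of them. We call the portion
between the maximum and the cut the \emph{head}. The portion beyond the cut is
an independent copy of $w$, so the measure of the whole side is that of the head
convolved with $w$.

The heads we need have short densities in duration and depth. By the same
cutting, any run of unspecified steps consists of a decrease of depth with
measure $w$ followed by an increase with measure $w$. By Eqs.~(\ref{marks}) and
(\ref{boundw}), a short density on positive depths stays short when we
\begin{enumerate}
\item[(i)] append one step, with weight $\eta^{\nu'}$ for any $-1\le\nu'\le\epsilon$;
\item[(ii)] decrease the depth with measure $w$, keeping it positive;
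\item[(iii)] increase the depth with measure $w$ and multiply by $e^{-c\,\times\,\rm depth}$.
\end{enumerate}
Thus a head defined by a fixed number of initial steps is short. So is a head
containing a step with weight $\omega_i^\nu$, for small $\nu>0$, even after
summation over the position of that step, because $\omega_i^\nu$ contains the
factor needed in (iii).

Consider paths with $j\ge L$ and $n-j\ge L$, and let $\zeta_L$ be $\zeta$ with
the sum restricted to $j-L<i\le j+L$. Call the other steps \emph{far}. The
bounds on $\Phi$, the subadditivity of $x^\nu$, and
$e^{2\zeta_L}\ge\sigma^2\eta_j$ give
\begin{align}
\Phi(u+\zeta)&\le Ce^{-2\nu|u|}\Big(\eta_j^{-\nu}+\sum_i\omega_i^\nu\Big),
\label{phi1}\\
|\Phi(u+\zeta)-\Phi(u+\zeta_L)|&\le Ce^{-2\nu|u|}\,(1+\eta_j^{-2\nu})
\sum_{i\ \rm far}\omega_i^\nu .
\label{phi2}
\end{align}
For the second line, integrate the bound $Ce^{-2\nu|u|}(e^{2\nu x}+e^{-2\nu x})$
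on the derivative of $\Phi(u+x)$ from $\zeta_L$ to $\zeta$. The first line holds
for every path, and also for $\zeta_L$ with the restricted sum. We divide $F$
into three contributions.

The first comes from the paths just described, with $\zeta$ replaced by
$\zeta_L$. It equals $h_L*F_0$. Here $h_L$ is the joint density of the duration
of the two heads defined by $L$ steps and of their contribution to $V+\zeta_L$,
convolved with $\Phi(-v)$. It is short by Eq.~(\ref{phi1}). Each head has total
mass one: its transform multiplied by $\hat w(\mu,0)$ differs from
$\hat w(\mu,0)$ by at most $L$, while $\hat w(\mu,0)\to\infty$ as
$\mu\downarrow0$. Hence $\int h_L=\int\Phi=1$.

The second is the error (\ref{phi2}) from far steps with $i\ge1$. It is at most
$e_L*F_0$ with $e_L$ short. Moreover $\int e_L\to0$ as $L\to\infty$, because it
is the tail of a convergent sum over the position of step $i$.

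The third consists of the error from $i=0$ and of the paths with fewer than $L$
steps on one side, for which we use Eq.~(\ref{phi1}). In the former case
$\omega_0^\nu$ contains $e^{-6\nu M}$. In either case one entire side, together
with step $0$, gives a short function. Only one factor $w$ is left, and
Eq.~(\ref{small}) applies.

By Eq.~(\ref{conv}), $\limsup|F/G-1|\le\int e_L$ for every $L$, so $F/G\to1$.
Inserting this in Eq.~(\ref{tilt}), we arrive at our main result. As
$U=\ln(8/bI_c^2)\to\infty$ with $U/t\to0$,
\begin{equation}
\boxed{\;N=[1+o(1)]\,\frac{8\rho_\infty}{bI_c^2}\sqrt{\frac2{\pi s^2t}}\;
e^{-\kappa t-tS(U/2t)}\left[1-e^{-3U^2/(8s^2t)}\right].\;}
\label{main}
\end{equation}
All quantities here are fixed by Eqs.~(\ref{kappa}) and (\ref{ell}). Even
$\sigma$ has disappeared, so the potential enters only through the choice of
units. The last bracket is the effect of memory. For $t\gg U^2$ its two terms
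nearly cancel, leaving
\begin{equation}
N\simeq3\sqrt{\frac2\pi}\,\frac{\rho_\infty}{s^3}\,
\frac{\ln^2(8/bI_c^2)}{bI_c^2}\;t^{-3/2}e^{-\kappa t}.
\label{late}
\end{equation}
By Eq.~(\ref{count}), $N$ increases with $a$ while $N/a^2$ decreases. Comparison
with one large value of $a$ therefore shows that, for \emph{every} fixed
resolution and cutoff, $N$ lies between two positive multiples of
$t^{-3/2}e^{-\kappa t}$ at large $t$.

The exponent $\frac12+\alpha/\beta\approx0.96$ of $b^{-1}$ in Ref.~\cite{kaplan}
is thus replaced by exactly one, with a squared logarithm. The ratio of the
falloff rate to the Lyapunov exponent $0.2893$~\cite{dg} is $0.487$, in place of
$\alpha/\beta\approx0.46$. In absolute terms the rate is $0.391/t_0$ for the
Gaussian correlation. This exceeds the $0.30/t_0$ of Ref.~\cite{kaplan} mainly
because the numerical Lyapunov exponent used there, $0.65/t_0$, is below the
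value $0.80/t_0$ for Eq.~(\ref{model}).

The area covered by high intensities is simpler to treat. Next to a fold, the
unsmoothed intensity exceeds a large value $I$ over a width $2/(|J'|I^2)$, as is
familiar from gravitational lensing~\cite{sef}. The coefficient of $I^{-2}$ in
the covered width is therefore the sum of $2/|J'|$ over all folds. This factor
cancels $|J'|$ in the weight used for Eq.~(\ref{count}). The mean coefficient
per unit width is then $2\rho(t)$, where
$\rho(t)=\sum_n\overline{\delta(t-T_n)e^{-X_n}}$. Summing a geometric series
with Eq.~(\ref{transform}) determines it at all distances:
\begin{equation}
\int_0^\infty e^{-\lambda t}\rho(t)\,dt
=\frac{\psi(0;\lambda,0)}{\Delta(\lambda,0)-1},\qquad
\rho(t)=\rho_\infty e^{-\kappa t}\left[1+O(e^{-ct})\right].
\label{area}
\end{equation}
The second formula holds because $\phi_0/(1-\phi)$ at $k=0$ decays rapidly and
has only the simple pole $\mu=0$ in a strip around the imaginary axis. In an
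infinitely wide sample, the tail amplitude and the branch number thus decay at
the same exponential rate, and differ by the power $t^{-3/2}$.

We turn finally to waves. In the Airy approximation~\cite{berry}, a fold
$y-y^*=J'(\delta p)^2/2K^2$ has the peak intensity
\begin{equation}
I_{\rm peak}=2^{5/3}\pi\,(\max\mathrm{Ai})^2\Big(\frac{|K|}{\hbar J'^2}\Big)^{1/3}
\approx2.86\Big(\frac{|K|}{\hbar J'^2}\Big)^{1/3},
\end{equation}
with $\hbar$ expressed in our units. Let $N_{\rm wave}$ be the mean number of
folds per unit width with $I_{\rm peak}>I_c$. This condition reads
$|J'|<R^{3/2}|K|^{1/2}$, where $R\approx2.86\,\hbar^{-1/3}/I_c$. Substituting
$a=R^{3/2}e^{X_n/2}$ inside the average in Eq.~(\ref{tilt}), and using
Eq.~(\ref{split}), gives
\begin{equation}
N_{\rm wave}=\psi_*R^2e^{-\kappa t}\sum_n\Big\langle\delta(t-T_n)\,e^{-D-\zeta/3}\,
\Psi\big(\tfrac32[X_j+D-\ln R]+\zeta\big)\Big\rangle,\qquad
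\Psi(u)=e^{u/3}\Phi(u).
\label{wave0}
\end{equation}
The factor $e^{-D}$ makes the whole side after the maximum short, apart from its
atom. The role of $F_0$ passes to the density $F_1(t,x)$ of $(T_j,X_j)$, whose
transform is $\phi_0(\mu,\theta)\hat w(\mu,\theta)$. It obeys the bound
(\ref{boundw}), and its single pole gives
$F_1=[1+o(1)]A(0,0)\,(x/t)\,g(t,x)$ for $1\ll x\ll t$, by Eq.~(\ref{saddle}).
The analogue of Eq.~(\ref{conv}) holds for $F_1$, with one change in the proof
for $t'>t/2$. There the range $t-t'>t_1$ makes a relative contribution
$O(t_1^{-1/2})$, and the range $t-t'\le t_1$ contributes $O(t^{-3/2}e^{-cx})$ for
each fixed $t_1$.

We now truncate $\zeta$ only on the side before the maximum. The bounds
(\ref{phi1}) and (\ref{phi2}) hold for $e^{-\zeta/3}\Psi$ with an extra factor
$\eta_j^{-1/6}$, which (i) allows. The three contributions become $h_L*F_1$, an
error at most $e_L*F_1$ with $\int e_L\to0$, and a negligible short function of
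$(t,\ln R)$. It follows that $\int h_L$ converges, and that its limit is the
limiting ratio of the sum in Eq.~(\ref{wave0}) to $F_1(t,\ln R)$. This limit is
proportional to $\sigma^{-1/3}$. To see that it is positive, keep only $n=j$.
The head then has unit mass, and the mean of $e^{2\nu\zeta_L}$ over it is
bounded, uniformly in $L$, by the convergent sum over positions of
$\omega_i^\nu$. Jensen's inequality then bounds the mean of $e^{-\zeta_L/3}$
from below. Thus, as $\ln R\to\infty$ with $(\ln R)/t\to0$,
\begin{equation}
N_{\rm wave}=[c_w+o(1)]\,\sigma^{-1/3}R^2\ln R\;\,t^{-3/2}\,e^{-\kappa t-tS((\ln R)/t)},
\label{wave}
\end{equation}
with a universal constant $0<c_w<\infty$ that we have not evaluated. Putting
$a=R^2$ in Eq.~(\ref{main}) corresponds to the effective smoothing length
$b\propto\hbar^{2/3}$ of Ref.~\cite{kaplan}. That prescription reproduces the
power of $\hbar$ and the exponential. It overcounts the branches, however, by a
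diverging factor of order $\min(\ln R,\,t/\ln R)$.

To conclude, Eq.~(\ref{main}) gives the number of surviving branches with a
vanishing relative error, and Eqs.~(\ref{area}) and (\ref{wave}) give the
corresponding laws for the intensity tail and for diffraction-limited branches.
None of them assumes a log-normal distribution. Their scope is set by three
conditions: (1) the weak-potential limit is taken first; (2) each fold is judged
by its own parabolic or Airy profile, without interference from other parts of
the flow; and (3) the counts are means, or densities in a very wide sample. The
height of the single brightest branch in a sample of fixed width depends also on
correlations between different rays, and is not determined here.

\begin{thebibliography}{99}
\bibitem{snote} The function $\ell(k)-\kappa$ is the generalized Lyapunov
exponent of order $k-1$. The quoted value is an estimate, $s^2\approx4\kappa-0.2893$,
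from the even quartic polynomial with $\ell(0)=0$, $\ell(1)=\kappa$, and
$\ell'(1)=0.2893$. The derivations use only the exact definition.
\end{thebibliography}

\end{document}
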